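\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\SMSO}{\mathsf{SMSO}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Std}{\mathfrak{N}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Su}{\mathsf{S}}
\newcommand{\Ze}{\mathsf{Z}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\To}{\;\Rightarrow\;}
\newcommand{\rn}[1]{\textup{(#1)}}
\newcommand{\bd}[2]{#1{\upharpoonright}#2}

\title{An Elementary Witnessing Argument for Church's Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pradic and Riba proved that $\SMSO$, their intuitionistic version of Monadic
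Second-Order Logic over infinite words, is sound and complete for Church's
synthesis. We give a short proof of this theorem. Soundness is obtained from a
three-clause variant of Tarski's truth definition, in which individual
variables denote numbers and predicate variables denote Mealy machines.
It needs no automata on infinite words, no translation of formulae, and no
interpretation of sequents as transducers.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Mealy machine} is a deterministic finite-state device which answers
each letter of an input stream with one letter of an output stream.
Given a formula $\varphi(X;Y)$ of Monadic Second-Order Logic ($\MSO$) over
$\omega$-words, Church's synthesis problem~\cite{Chu57} asks for a Mealy
machine $F$ such that
\[
\varphi(B;F(B)) \qquad\text{holds for every input stream } B.
\]
The classical solution, by B\"uchi and Landweber~\cite{BL69}, solves a game
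played on a deterministic automaton for $\varphi$.

Pradic and Riba~\cite{PR17,PR19} proposed to read $F$ off a proof instead.
They designed an intuitionistic system $\SMSO$ in which every proof of
$\exists Y\varphi$ yields a solution, and in which $\exists Y\neg\neg\varphi$
is provable whenever a solution exists. Their proof of the first property goes
through a realizability model. Formulae become automata on $\omega$-words,
negation being handled by McNaughton's Theorem~\cite{McN66}; individuals
become singleton streams; and derivations become transducers between runs of
automata. They later extended the model to linear logic~\cite{PR18}, and then
gave a Dialectica-like interpretation of the linear system~\cite{PRd19}
(see also~\cite{Pra20}). The latter already replaces automata by classical
formulae with exposed witnesses, and it is the closest earlier work.
It proceeds by translating formulae, over a language with terms for Mealy
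machines, and it still realizes sequents by transducers.

In this note, we show that the theorem of~\cite{PR19} can be proved without
any of these constructions. The reason is that $\SMSO$ has no primitive
implication, so that a derivation can be evaluated from its root, with concrete
witnesses for all the hypotheses at hand at every step. Fix the input alphabet,
and let a predicate variable denote a machine which reads the input.
An individual variable can denote a plain number, because the rules only ever
name $0$ and successors. Declare an atom or a negation to hold when it is true
for all inputs, and read $\land$ and $\exists$ as Tarski does.
Negation and induction then require no work, and synchronous comprehension is
the only rule which builds a machine. This is in the tradition of the proofs
of existence properties by Harrop~\cite{Har60} and by Kleene's
slash~\cite{Kle62}, where negations likewise carry no witnesses. The uniform
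reading of $\exists$, combined with an input-by-input reading of negation,
is also familiar from team semantics~\cite{Hod97}.

For completeness we keep the plan of~\cite{PR19}: represent the machine by a
bounded formula, and combine Siefkes's Theorem with a Glivenko argument.
We shorten it by appealing to the Peano axioms for the successor, so that one
definition of the order replaces the thirteen arithmetic lemmas
of~\cite[App.~A]{PR19}. Apart from basic first-order logic, we quote only two
results, the theorems of B\"uchi--Elgot--Trakhtenbrot and of Siefkes.
Both are quoted in~\cite{PR19} too, and only the first is needed for soundness.

We recall these two theorems in~\S\ref{sec:prelim}, and present $\SMSO$ and the
Main Theorem in~\S\ref{sec:smso}. Completeness is proved
in~\S\ref{sec:compl} and soundness in~\S\ref{sec:wit}.

\section{Mealy Machines and $\MSO$ on Infinite Words}
\label{sec:prelim}

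\subsection{Notations}
We let $\two=\{0,1\}$ and identify subsets of $\NN$ with streams in
$\two^\omega$, so that $k$-tuples of sets are streams over $\two^k$.
The empty list is $\varepsilon$, and $r.r'$ denotes concatenation.

A \emph{machine} $F:\Sigma\to\Delta$, for finite non-empty alphabets $\Sigma$
and $\Delta$, consists of a finite set $Q$, an initial state in $Q$ and a
transition map $Q\times\Sigma\to Q\times\Delta$. It computes a function
$\Sigma^\omega\to\Delta^\omega$, also written $F$. Such functions are called
\emph{finite-state synchronous}. They are effectively closed under tupling and
composition, by taking products of state sets.

\subsection{Formulae}
There are individual variables $x,y,z,\dots$ and predicate variables
$X,Y,\dots$; the letters $v,w$ stand for variables of either sort.
Atoms and formulae are given by
\begin{align*}
\alpha &\;::=\; x=y \mid x\le y \mid \Su(x,y) \mid \Ze(x) \mid x\in X
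        \mid \top \mid \bot \\
\varphi,\psi &\;::=\; \alpha \mid \varphi\land\psi \mid \neg\varphi
        \mid \exists v\,\varphi
\end{align*}
and are taken up to renaming of bound variables. The other connectives are
classical abbreviations. A formula is \emph{deterministic} if it is built by
$\land$ from atoms and negations; the letter $\delta$ is reserved for such
formulae. We write $\psi[\theta[y]/X]$ for the result of replacing each atom
$x\in X$ of $\psi$ (with $X$ free) by $\theta[x/y]$, avoiding capture.

In the standard model $\Std$, variables range over $\NN$ and its subsets,
$\Su(x,y)$ means $y=x+1$ and $\Ze(x)$ means $x=0$. Formulae are read in the same
way in a non-empty finite word over $\two^k$. Variables then range over
positions and sets of positions, and the word supplies the values of $k$ free
predicate variables.

\begin{defi}[Church-Realizer]
Let $\varphi(\ov X;\ov Y)$ have its free variables among
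$\ov X=X_1,\dots,X_p$ and $\ov Y=Y_1,\dots,Y_q$. A \emph{Church-realizer} of
$\varphi$ is a tuple of machines $F_1,\dots,F_q:\two^p\to\two$ such that
$\Std\models\varphi(B;F_1(B),\dots,F_q(B))$ for all $B\in(\two^p)^\omega$.
\end{defi}

\subsection{Two Classical Theorems}

\begin{thm}[B\"uchi, Elgot, Trakhtenbrot; see {\cite[Thm.~3.1]{Tho97}}]
\label{thm:bet}
A set of non-empty finite words over $\two^k$ is regular if and only if it is
defined by a formula with free variables among $X_1,\dots,X_k$.
Both translations are effective.
\end{thm}

The second theorem says that the Peano axioms for the successor are complete
for classical $\MSO$. We state it in terms of models.

\begin{thm}[Siefkes~\cite{Sie70}; see also~\cite{Rib12}]
\label{thm:sie}
Let $I$ be a set, $0\in I$, $s:I\to I\setminus\{0\}$ an injection and
$\mathcal P$ a family of subsets of $I$. Read the formulae without $\le$ in
$(I,\mathcal P)$, with $\Ze(x)$ meaning $x=0$ and $\Su(x,y)$ meaning $y=s(x)$.
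Assume that
\begin{enumerate}
\item every subset of $I$ definable with parameters belongs to $\mathcal P$;
\item $I$ is the only member of $\mathcal P$ which contains $0$ and is closed
under $s$.
\end{enumerate}
Then $(I,\mathcal P)$ and $\Std$ satisfy the same closed formulae without $\le$.
\end{thm}

\section{The Logic $\SMSO$}
\label{sec:smso}

\begin{defi}[Uniformly Bounded Formulae]
Let $\bd\psi y$ be obtained from $\psi$ by replacing each individual quantifier
$\exists x\,(\cdots)$ with $\exists x\,(x\le y\land\cdots)$, where $x$ is chosen
distinct from $y$. A formula is \emph{uniformly bounded by $y$} if it has the
form $\bd\psi y$ and has no free individual variable other than $y$.
\end{defi}

\begin{figure}[t]
\small
\begin{gather*}
\frac{}{\Gamma,\varphi\vdash\varphi}\;\rn{ax}
\qquad
\frac{\Gamma\vdash\psi\quad\Gamma,\psi\vdash\varphi}{\Gamma\vdash\varphi}
  \;\rn{cut}
\qquad
\frac{\Gamma,\varphi\vdash\bot}{\Gamma\vdash\neg\varphi}\;\rn{$\neg$I}
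\\[1ex]
\frac{\Gamma\vdash\exists v\,\psi\quad\Gamma,\psi\vdash\varphi}
  {\Gamma\vdash\varphi}\;\rn{$\exists$E}
\qquad
\frac{\Gamma,\Ze(z)\vdash\delta[z/x]\quad
      \Gamma,\Su(y,z),\delta[y/x]\vdash\delta[z/x]}{\Gamma\vdash\delta}
  \;\rn{ind}
\end{gather*}
In \rn{$\exists$E}, $v$ is not free in $\Gamma,\varphi$.
In \rn{ind}, $y,z$ are distinct and not free in $\Gamma,\delta$.

\medskip
\textbf{Plain rules with a deterministic conclusion}
\begin{gather*}
\To\top \qquad\quad \varphi,\neg\varphi\To\bot \qquad\quad
\neg\neg\delta\To\delta \qquad\quad
\psi[\theta[y]/X]\To\neg\neg\exists X\psi\;\;\rn{neg-comp}
\\
\To x=x \qquad\quad \To x\le x \qquad\quad x\le y,\,y\le z\To x\le z
\qquad\quad x\le y,\,y\le x\To x=y
\\
\Ze(x),\Ze(y)\To x=y \qquad \Su(y,x),\Su(z,x)\To y=z \qquad
\Su(x,y),\Su(x,z)\To y=z
\\
\Su(x,y),\Ze(y)\To\bot \qquad \Su(x,y)\To x\le y \qquad
\Su(y,y'),\,x\le y',\,\neg(x=y')\To x\le y
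\end{gather*}

\textbf{Other plain rules}
\begin{gather*}
\varphi_1,\varphi_2\To\varphi_1\land\varphi_2\;\;\rn{$\land$I} \qquad\quad
\varphi_1\land\varphi_2\To\varphi_i\;\;\rn{$\land$E} \qquad\quad
\psi[w/v]\To\exists v\,\psi\;\;\rn{$\exists$I}
\\
\psi[y/x],\,y=z\To\psi[z/x]\;\;\rn{eq} \qquad\quad
\To\exists y\,\Ze(y)\;\;\rn{zero} \qquad\quad
\To\exists y\,\Su(x,y)\;\;\rn{succ}
\\
\psi[\theta[y]/X]\To\exists X\psi
\quad\text{for $\theta$ uniformly bounded by $y$}\;\;\rn{sync-comp}
\end{gather*}
\caption{The Rules of $\SMSO$.}
\label{fig:rules}
\end{figure}

The rules of $\SMSO$ are listed in Fig.~\ref{fig:rules}. Contexts $\Gamma$ are
finite sets of formulae. A \emph{plain} rule
$\psi_1,\dots,\psi_k\Rightarrow\varphi$ infers $\Gamma\vdash\varphi$ from the
premises $\Gamma\vdash\psi_i$, for an arbitrary $\Gamma$. This is the system
of~\cite{PR19}, with the axiom for $\top$ made explicit (without it, even
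$\neg\neg\top$ has no proof). Weakening is admissible as usual.

Every rule is valid in $\Std$. Hence if $\Gamma\vdash\varphi$ is derivable, then
every assignment in $\Std$ which satisfies $\Gamma$ satisfies $\varphi$.
We refer to this fact as \emph{classical soundness}.

\subsection{Double Negation}
Write $\vdash_c$ for derivability in $\SMSO$ extended with the rule
$\neg\neg\varphi\Rightarrow\varphi$ for all $\varphi$. The following is
Glivenko's argument, used for the same purpose in~\cite[\S3.1]{PR19}.

\begin{lem}
\label{lem:gliv}
If $\Gamma\vdash_c\varphi$, then $\SMSO$ derives $\Gamma\vdash\neg\neg\varphi$.
\end{lem}

\begin{proof}
In $\SMSO$ we have:
\begin{enumerate}
\item[(a)] if $\Gamma\vdash\varphi$ then $\Gamma\vdash\neg\neg\varphi$;
\item[(b)] if $\Gamma\vdash\neg\neg\psi$ and $\Gamma,\psi\vdash\neg\neg\varphi$
then $\Gamma\vdash\neg\neg\varphi$.
\end{enumerate}
For (a), note that $\Gamma,\neg\varphi\vdash\bot$. For (b), derive in turn
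$\Gamma,\neg\varphi,\psi\vdash\bot$, then $\Gamma,\neg\varphi\vdash\neg\psi$,
then $\Gamma,\neg\varphi\vdash\bot$.

We now argue by induction on the derivation. The cases \rn{ax} and \rn{cut} are
(a) and (b). For a plain rule $\psi_1,\dots,\psi_k\Rightarrow\varphi$ of
$\SMSO$, the rule and (a) give $\Gamma,\psi_1,\dots,\psi_k\vdash\neg\neg\varphi$,
and (b) removes the $\psi_i$ one at a time. For \rn{$\exists$E}, the second
premise gives $\Gamma,\exists v\,\psi\vdash\neg\neg\varphi$, and (b) applies.
The premises of \rn{$\neg$I} and \rn{ind} have deterministic right-hand sides,
so we can remove their double negations, apply the rule and use (a).
For the added rule, the induction hypothesis gives $\neg\neg\neg\neg\varphi$,
hence the deterministic formula $\neg\neg\varphi$.
\end{proof}

\subsection{The Main Result}

\begin{thm}[Main Theorem; Pradic and Riba~{\cite[\S3.2]{PR19}}]
\label{thm:main}
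Let $\varphi(\ov X;\ov Y)$ be a formula with free variables among $\ov X,\ov Y$.
\begin{enumerate}
\item\label{main:sound}
A Church-realizer of $\varphi$ can be computed from any $\SMSO$-derivation of
${}\vdash\exists\ov Y\varphi$.
\item\label{main:compl}
If $\varphi$ has a Church-realizer, then $\SMSO$ derives
${}\vdash\exists\ov Y\neg\neg\varphi$.
\end{enumerate}
\end{thm}

\section{Representation of Machines and Completeness}
\label{sec:compl}

\subsection{Bounded Formulae and Machines}
A formula $\theta(y,X_1,\dots,X_k)$ \emph{represents} the function which sends
$C\in(\two^k)^\omega$ to $\{n \mid \Std\models\theta(n,C)\}$.
The next lemma, found in another form in~\cite[\S4]{PR19}, is a rewording of
Thm.~\ref{thm:bet}.

\begin{lem}
\label{lem:repr}
The functions represented by formulae uniformly bounded by $y$ are exactly the
finite-state synchronous functions $(\two^k)^\omega\to\two^\omega$.
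A machine can be computed from the formula.
\end{lem}

\begin{proof}
For a set $L$ of non-empty words, let
$G_L(C)=\{n\mid C(0).\cdots.C(n)\in L\}$.

The finite-state synchronous functions are the $G_L$ with $L$ regular. Indeed,
a deterministic automaton becomes a machine by emitting $1$ whenever it enters
a final state, and a machine becomes an automaton by remembering its last
output.

The functions represented by uniformly bounded formulae are the $G_L$ with $L$
definable. Indeed, $\Std\models(\bd\psi y)(n,C)$ if and only if $\psi$ holds in
the word $C(0).\cdots.C(n)$ with $y$ at the last position. (This is immediate
by induction on $\psi$, allowing individual parameters $\le n$ and intersecting
sets with $\{0,\dots,n\}$.) So $\bd\psi y$ represents $G_L$ for the language $L$
defined by $\exists y\,(\psi\land\neg\exists z\,\Su(y,z))$. When $y$ is not free
in $\psi$, this is the language defined by $\psi$, so every definable $L$
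arises. We conclude by Thm.~\ref{thm:bet}.
\end{proof}

\subsection{Proving True Formulae}

\begin{prop}
\label{prop:true}
If $\varphi$ holds in $\Std$ under all assignments, then $\SMSO$ derives
${}\vdash\neg\neg\varphi$.
\end{prop}

\begin{proof}
By Lem.~\ref{lem:gliv} it suffices to show ${}\vdash_c\varphi$. Since $\vdash_c$
contains classical two-sorted first-order logic, G\"odel's Completeness Theorem
reduces this to showing that the universal closure of $\varphi$ holds in each
two-sorted model $\mathfrak M$ of the theorems of $\vdash_c$.

Predicates occur only in atoms $x\in X$, so we may identify the predicates of
$\mathfrak M$ with sets of individuals. The rules for $\Ze$ and $\Su$ make them
the graphs of a constant $0$ and of an injection $s$ whose range omits $0$.
Applying \rn{neg-comp} to $\forall y\,(y\in X\leftrightarrow\theta)$, with $X$
not free in $\theta$, shows that every definable set is a predicate.
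Applying \rn{ind} to $x\in X$ gives induction for predicates, and hence for all
formulae. By Thm.~\ref{thm:sie}, $\mathfrak M$ and $\Std$ agree on the closed
formulae without $\le$.

It remains to eliminate $\le$. Call a predicate $P$ \emph{closed} if
$s(t)\in P$ implies $t\in P$. We claim that in $\mathfrak M$,
\[
x\le y \quad\Longleftrightarrow\quad
\text{every closed predicate containing $y$ contains $x$.}
\]
From right to left, take $P=\{t\mid t\le y\}$, which is closed since
$t\le s(t)$. For the converse, fix $x$ and a closed $P$. We show by induction
on $y$ that $x\le y$ and $y\in P$ imply $x\in P$. An induction using
$t\le s(t)$ gives $0\le x$, so if $y=0$ then $x=y$ by antisymmetry. If $y=s(t)$,
then either $x=y$, or $x\le t$ by the last rule for $\Su$. In the latter case
$t\in P$ and the induction hypothesis applies.

The claim also holds in $\Std$, and its right-hand side is a formula without
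$\le$. So $\mathfrak M$ and $\Std$ agree on all closed formulae.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}.(\ref{main:compl})]
Let $F_1,\dots,F_q$ be a Church-realizer of $\varphi$. By Lem.~\ref{lem:repr},
each $F_i$ is represented by a uniformly bounded formula $\theta_i(y,\ov X)$.
Then $\varphi[\theta_1[y]/Y_1]\cdots[\theta_q[y]/Y_q]$ holds in $\Std$ for all
values of $\ov X$, so its double negation is derivable by
Prop.~\ref{prop:true}. No $Y_j$ is free in any $\theta_i$. We can therefore
apply \rn{sync-comp} to $\theta_q,\dots,\theta_1$ in turn, and obtain
${}\vdash\exists\ov Y\neg\neg\varphi$.
\end{proof}

\section{The Witness Interpretation of $\SMSO$}
\label{sec:wit}

Fix $p\in\NN$, and call the streams $B\in(\two^p)^\omega$ \emph{inputs}.
A \emph{value} for an individual variable is a natural number, and a value for a
predicate variable is a machine $\two^p\to\two$. An \emph{environment} $\rho$
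gives a value to each variable. So that environments are finite objects, we ask
all but finitely many of these values to be $0$ or a fixed machine.
An input $B$ turns $\rho$ into the ordinary assignment $\rho_B$ in $\Std$ given by
$x\mapsto\rho(x)$ and $X\mapsto\rho(X)(B)$. We write
\[
\rho\models\varphi \qquad\text{when}\qquad
\rho_B \text{ satisfies $\varphi$ in $\Std$ for every input $B$.}
\]

\subsection{Witnesses}
A \emph{candidate} for $\varphi$ is a list of values, one for each quantifier of
$\varphi$ which is not under a negation, from left to right. In particular
$\varepsilon$ is the only candidate for a deterministic formula, and a candidate
for $\varphi\land\psi$ splits uniquely into candidates for $\varphi$ and $\psi$.

\begin{defi}[Witness]
\label{def:wit}
The relation $r\Vdash_\rho\varphi$ (the candidate $r$ \emph{witnesses} $\varphi$
under $\rho$) is defined by
\[
\begin{array}{r@{\;}l@{\qquad\text{iff}\qquad}l}
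\varepsilon & \Vdash_\rho\varphi & \rho\models\varphi
   \qquad\text{($\varphi$ an atom or a negation)}\\[0.3em]
r.r' & \Vdash_\rho\varphi\land\psi &
   r\Vdash_\rho\varphi \text{ and } r'\Vdash_\rho\psi\\[0.3em]
a.r & \Vdash_\rho\exists v\,\varphi & r\Vdash_{\rho[v:=a]}\varphi
\end{array}
\]
\end{defi}

Four properties follow at once by induction on formulae.
\begin{enumerate}
\item[(W1)] Whether $r\Vdash_\rho\varphi$ depends on $\rho$ only through the free
variables of $\varphi$.
\item[(W2)] $r\Vdash_\rho\varphi[w/v]$ if and only if
$r\Vdash_{\rho[v:=\rho(w)]}\varphi$.
\item[(W3)] If $r\Vdash_\rho\varphi$, then $\rho\models\varphi$.
\item[(W4)] If $\delta$ is deterministic and $\rho\models\delta$, then
$\varepsilon\Vdash_\rho\delta$.
\end{enumerate}

\subsection{Adequacy}

\begin{thm}[Adequacy]
\label{thm:adeq}
Given an $\SMSO$-derivation of $\Gamma\vdash\varphi$, an environment $\rho$, and
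a witness under $\rho$ for each formula of $\Gamma$, one can compute a witness
of $\varphi$ under $\rho$.
\end{thm}

\begin{proof}
By recursion on the derivation. If $\varphi$ is deterministic, return
$\varepsilon$. This is correct: $\rho\models\Gamma$ by (W3), so
$\rho\models\varphi$ by classical soundness, and (W4) applies.
Otherwise the last rule is one of the following.
\begin{description}
\item[\rn{ax}, \rn{cut}]
For \rn{ax}, return the given witness. For \rn{cut}, compute a witness of $\psi$
from the first premise and pass it to the second.

\item[\rn{$\land$I}, \rn{$\land$E}]
Concatenate or split the witnesses obtained from the premises.

\item[\rn{$\exists$I}]
The premise gives $r\Vdash_\rho\psi[w/v]$. Return $\rho(w).r$, which is correct
by (W2).

\item[\rn{$\exists$E}]
The first premise gives $a.r$ with $r\Vdash_{\rho[v:=a]}\psi$. By (W1), the
witnesses of $\Gamma$ remain witnesses under $\rho[v:=a]$. So the second premise
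gives a witness of $\varphi$ under $\rho[v:=a]$, hence under $\rho$ by (W1).

\item[\rn{eq}]
The second premise gives $\rho(y)=\rho(z)$. By (W2), the witness of $\psi[y/x]$
given by the first premise also witnesses $\psi[z/x]$.

\item[\rn{zero}, \rn{succ}]
Return the one-element list $0$, respectively $\rho(x)+1$.

\item[\rn{sync-comp}]
Let $U_1,\dots,U_k$ be the free predicate variables of $\theta$, and let $G$ be
the machine computed from $\theta$ by Lem.~\ref{lem:repr}. Form the machine
\[
F \;=\; G\circ\langle\rho(U_1),\dots,\rho(U_k)\rangle \;:\; \two^p\to\two .
\]
For every input $B$, the set $F(B)$ is the one defined by $\theta[y]$ under
$\rho_B$. It suffices to turn $r\Vdash_\rho\psi[\theta[y]/X]$ into some
$r'\Vdash_{\rho[X:=F]}\psi$, and to return $F.r'$.

We do so by induction on $\psi$, for all environments which agree with $\rho$ on
the $U_i$. If $\psi$ is an atom or a negation, then
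$\rho\models\psi[\theta[y]/X]$ by (W3), so $\rho[X:=F]\models\psi$ by the choice
of $F$, and we take $r'=\varepsilon$. For a conjunction, treat the two halves of
$r$ separately. For $\exists v\,\psi'$, with $v$ renamed apart from $X$ and the
$U_i$, keep the first entry $a$ of $r$ and apply the induction hypothesis to the
rest of $r$ under $\rho[v:=a]$. \qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}.(\ref{main:sound})]
Take an environment $\rho$ in which each $X_i$ is the one-state machine that
copies the $i$-th bit of the input. From a derivation of
${}\vdash\exists\ov Y\varphi$, Thm.~\ref{thm:adeq} computes a list
$F_1.\cdots.F_q.r$ such that $r\Vdash_{\rho[\ov Y:=\ov F]}\varphi$. By (W3),
$\Std\models\varphi(B;F_1(B),\dots,F_q(B))$ for every input $B$.
\end{proof}

\begin{rem}
The extraction procedure never tests the truth of a formula. It visits each node
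of the derivation at most once, and its only operations on automata are products
and Lem.~\ref{lem:repr}, which concerns finite words. In particular it is
Safraless in the sense of~\cite{PR19}, and now its correctness proof avoids
determinization on $\omega$-words as well.
\end{rem}

\section{Conclusion}

The soundness of $\SMSO$ for Church's synthesis rests on two facts. Formulae
without exposed existential quantifiers only have to be true, and uniformly
bounded formulae define machines. That specifications are $\omega$-regular plays
no part. Indeed, \S\ref{sec:wit} applies unchanged if one adds rules valid in
$\Std$ with deterministic conclusions, or further relations on individuals such
as the graph of addition, provided the new relations are kept out of the formula
$\theta$ in \rn{sync-comp}.

The models of~\cite{PR19,PR18,PRd19} give more than Thm.~\ref{thm:main}, since
they attach to each derivation of a sequent a single transducer acting on
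realizers of its hypotheses. This is what their categorical structure and their
linear implication require. We do not recover that structure, and the Main
Theorem does not depend on it.

\end{document}
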